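# The elastic flow in the hyperbolic plane by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dall'Acqua and Spener on global existence and subconvergence of the elastic flow of closed curves in $\mathbb H^2$. Curvature and length satisfy a polynomial semilinear system, which we solve by one contraction for curvature in $L^2$. Translation invariance then yields all higher derivative bounds. The proof uses neither quasilinear parabolic theory nor higher-order energy estimates, and it applies to every initial immersion of class $H^2$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, fix $\lambda\ge0$, and put $\mu=1+\lambda$. For an immersion $f:\mathbb T\to\mathbb H^2$, let $s$ be arclength, $(T,N)$ the positively oriented Frenet frame, and $\vec\kappa=kN$ the curvature vector. The $L^2$-gradient flow of $E=\int(\frac12k^2+\lambda)\,ds$ is

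$$
\partial_tf=-(\nabla_s^\perp)^2\vec\kappa-\tfrac12|\vec\kappa|^2\vec\kappa+\mu\vec\kappa=-\big(k_{ss}+\tfrac12k^3-\mu k\big)N. \tag{1}
$$

**Theorem.** *Let $f_0:\mathbb T\to\mathbb H^2$ be an immersion.*

*(i) If $f_0$ is smooth, then (1) has a smooth solution on $\mathbb T\times[0,\infty)$ with $f(\cdot,0)=f_0$.*

*(ii) Let $\lambda>0$. For every sequence $t_i\to\infty$ there are $p_i\in\mathbb R$ and $\alpha_i>0$ such that, in the half-plane model, the curves $\alpha_i\big(f(\cdot,t_i)-(p_i,0)\big)$, reparametrised with constant speed, subconverge in $C^\infty$ to a critical point of $E$.*

*(iii) Suppose only that $f_0\in H^{m+2}$ for an integer $m\ge0$. Then (1) has a smooth solution on $\mathbb T\times(0,\infty)$ for which (ii) holds and*

$$f(\cdot,t)\to f_0\circ\varphi\quad\text{in }C^{m+1}\text{ as }t\downarrow0,$$

*where $\varphi$ is a $C^{m+1}$-diffeomorphism of $\mathbb T$.*

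This is [DS, Theorem 1.1] with a weaker hypothesis and better convergence in (iii). There, $f_0\in C^{5,\alpha}$ and the convergence is in $C^{1,\alpha}$. For such data we may take $m=3$, which gives convergence in $C^4$.

**The reparametrisation in (iii).** The statement in [DS] omits $\varphi$, although its proof begins by reparametrising $f_0$. The Appendix shows that the statement without $\varphi$ is false. One can attain $f_0$ itself in either of two ways:

- The map $f(\varphi^{-1}(x),t)$ solves (1) and tends to $f_0$ in $C^{m+1}$. It is smooth for $t>0$ after one fixed change of parameter.
- Let $\chi_t$ be the mollification of a lift of $\varphi^{-1}$ at scale $t$. Then $f(\chi_t(x),t)$ is smooth for $t>0$, tends to $f_0$ in $C^{m+1}$, and solves (1) up to a tangential velocity.

### Previous proofs

Global existence and subconvergence are due to Polden [Pol] in $\mathbb R^2$, to Dziuk, Kuwert and Schätzle [DKS] in $\mathbb R^n$, and to Dall'Acqua and Spener [DS] in $\mathbb H^2$. Müller and Spener [MS] and Pozzetta [Poz] take [DS] as an input, and the latter improves (ii) to full convergence.

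The proofs I know, including the planar one in the survey [MPP] and the recent area-constrained version [HSW], have two substantial parts:

1. Short-time existence for a quasilinear fourth-order equation, by Schauder theory or maximal regularity.
2. An evolution equation for every derivative of the curvature, estimated by Gagliardo–Nirenberg inequalities.

Rough data require a further smoothing argument. Rupp and Spener [RS] treat clamped Euclidean curves of class $H^2$ by maximal regularity, and rely on estimates of the second kind for global existence.

### What is new

We replace both parts, and the smoothing argument, by one proposition. Its only nonlinear estimate is Hölder's inequality for a few explicit monomials in the curvature and its first derivative. The lifespan it gives depends only on bounds for energy and length, so global existence follows from the energy identity. The curve is recovered by ODEs and closes up automatically.

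The individual devices are known. Constant-speed formulations of curve flows appear in [HLS], and McCoy and Wheeler [MW] use one, with a projected curvature equation, for planar ideal flows from $H^2$ data. Time-weighted norms go back to Fujita and Kato [FK]. Deriving regularity from a symmetry is Angenent's parameter trick [A]; see also [KL, RS]. The contribution here is to combine them so that nothing else is needed.

### Tools

Write $\int$ for $\int_{\mathbb T}dx$ and $\|\cdot\|$ for the norm of $L^2(\mathbb T)$. We use Fourier series, the contraction principle, the implicit function theorem, Arzelà–Ascoli, Gronwall's lemma, and the elementary inequality

$$
\|v\|_\infty^2\le\|v\|^2+2\|v\|\,\|v_x\|. \tag{2}
$$

Besides smooth dependence for smooth ODEs, we use two textbook facts:

- A linear ODE with integrable coefficients has a unique solution. It depends continuously on the initial value and on the coefficients in $L^1$.
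- If a time-dependent vector field on $\mathbb T$ is continuous together with its $x$-derivatives up to order $n\ge1$, then its flow consists of $C^n$-diffeomorphisms and is continuous in time in $C^n$.

All constants may depend on $\lambda$.

## 2. A semilinear system

For a function $u$ on $\mathbb T$ and a number $L$, put

$$
W=-u_{xx}-\tfrac12u^3+\mu L^2u,\qquad q=\int uW,\qquad \psi=J(uW).
$$

Here $Jg$ is the mean-zero primitive of $g-\int g$. Thus $\|Jg\|_\infty\le2\|g\|_{L^1}$ and $\psi_x=uW-q$. We study the system

$$
u_\tau=(W_x+u\psi)_x-L^2W,\qquad L_\tau=-qL \tag{3}
$$

for $z=(u(x,\tau),L(\tau))$. Section 3 shows that it describes the flow (1) in constant-speed parametrisation, with length $L$, curvature $u/L$, and time $dt=L^4d\tau$.

Set $Q=u_x^2-\frac12u^4+\mu L^2u^2$. Then $uW=Q-(uu_x)_x$, so $q=\int Q$ and $\psi=JQ-uu_x$. Hence (3) reads $z_\tau+(u_{xxxx},0)=\mathcal N(z)$, where

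$$
\mathcal N(z)=\Big(\big(uJQ-\tfrac52u^2u_x+(\mu+1)L^2u_x\big)_x+\tfrac12L^2u^3-\mu L^4u,\ \ -L\int Q\Big).
$$

Let $Z_n=H^n(\mathbb T)\times\mathbb R$, with norm $|z|_n=\|u\|_{H^n}+|L|$.

**Proposition.** *For every $R>0$ there is $\delta=\delta(R)\in(0,1]$ with the following properties. If $z_0=(u_0,L_0)$ satisfies $|z_0|_0\le R$, then (3) has a solution $z\in C([0,\delta];Z_0)$ with $z(0)=z_0$ which is smooth for $\tau>0$. If $u_0\in H^m$, then*

$$
\|u(\tau)\|_{H^{m+j}}\le C\tau^{-j/4}\qquad(0<\tau\le\delta,\quad j=0,1,2,\dots), \tag{4}
$$

*with $C$ independent of $\tau$. For $m=0$, the constant $C$ depends only on $j$ and $R$. If $u_0$ is smooth, then $z$ is smooth up to $\tau=0$. Smooth solutions are determined by their initial values.*

*Proof.* For $0<\delta\le1$, let $X$ and $Y$ be the Banach spaces of continuous maps from $(0,\delta]$ to $Z_1$ and $Z_{-1}$, respectively, with finite norms

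$$
\|z\|_X=\sup_\tau\big(|z(\tau)|_0+\tau^{1/4}|z(\tau)|_1\big),\qquad \|g\|_Y=\sup_\tau\tau^{3/4}|g(\tau)|_{-1}.
$$

**Step 1: estimates.** The constants in this step do not depend on $\delta$. Put

$$
S(\tau)(u,L)=(e^{-\tau\partial_x^4}u,L),\qquad Dg(\tau)=\int_0^\tau S(\tau-\tau')g(\tau')\,d\tau'.
$$

Fourier series give $|S(\tau)z|_{n+j}\le C\tau^{-j/4}|z|_n$ for $j=0,1,2$ and $0<\tau\le1$. Moreover,

$$
\int_0^\tau(\tau-\tau')^{-j/4}(\tau')^{-3/4}\,d\tau'=C\tau^{(1-j)/4}\qquad(j=1,2).
$$

Therefore

$$
\|Sz_0\|_X\le C_0|z_0|_0,\qquad\|Dg\|_X\le C\|g\|_Y.
$$

Continuity of $Dg$ follows by rescaling the integral to $(0,1)$ and using dominated convergence.

If $\|z\|_X\le1$, then by (2)

$$
|L|\le1,\qquad\|u\|\le1,\qquad\|u\|_\infty\le C\tau^{-1/8},\qquad\|u_x\|\le\tau^{-1/4}.
$$

So $\|Q\|_{L^1}\le C\tau^{-1/2}$, and each of $uJQ$, $u^2u_x$, $u_x$, $u^3$, $u$ has $L^2$-norm at most $C\tau^{-1/2}$. Hence

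$$
|\mathcal N(z)(\tau)|_{-1}\le C\tau^{-1/2}. \tag{5}
$$

Each factor was estimated separately, so the bound also holds when the factors come from different elements of the unit ball of $X$. Thus $\mathcal N(z)=\mathcal N_3(z,z,z)+\mathcal N_5(z,z,z,z,z)$, with multilinear maps $\mathcal N_d:X^d\to Y$ of norm at most $C\delta^{1/4}$.

**Step 2: the contraction.** We include a drift with a real parameter $a$, for use in Step 3:

$$
P_a(z)=D\Big(\mathcal N(z)+\big(\tfrac a4\tau^{-3/4}u_x,\,0\big)\Big).
$$

The drift has $Y$-norm at most $|a|\,\|z\|_X$. So $P$ is a continuous polynomial map $\mathbb R\times X\to X$, and $P_a(0)=0$.

Let $M=C_0R+1$. Choose $\delta$ and $\varepsilon>0$, depending only on $R$, so that

$$
\|P_a'(z)\|\le C(M)\delta^{1/4}+C|a|\le\tfrac12\qquad\text{for }\|z\|_X\le2M,\ |a|<\varepsilon.
$$

For $\|h\|_X<M$, the equation $z=h+P_a(z)$ then has a unique solution $z=\Gamma(h,a)$ in this ball, and it lies in the interior.

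Since $\|(I-P_a'(z))^{-1}\|\le2$, the implicit function theorem shows that $\Gamma$ is smooth. Differentiating the equation $j$ times in $a$ expresses $(I-P_a'(\Gamma))\partial_a^j\Gamma$ as a polynomial in $a,\Gamma,\dots,\partial_a^{j-1}\Gamma$. By induction,

$$
\|\partial_a^j\Gamma(h,a)\|_X\le C(j,R). \tag{6}
$$

Define $z=\Gamma(Sz_0,0)$. By (5), $|z(\tau)-S(\tau)z_0|_0\le C\tau^{1/4}$. Hence $z(\tau)\to z_0$ in $Z_0$ as $\tau\downarrow0$.

**Step 3: regularity by translation.** For $b\in\mathbb R$ and $|a|<\varepsilon$, put

$$
z_0^b=\big(u_0(\cdot+b),L_0\big),\qquad z^{a,b}(\tau)=\big(u(\cdot+b+a\tau^{1/4},\tau),\,L(\tau)\big).
$$

An identity $z=Sz_0+Dg$ says exactly that $z_\tau+(u_{xxxx},0)=g$ and $z(0+)=z_0$ hold for $L$ and for each Fourier coefficient of $u$. The translation multiplies the $n$-th coefficient by $e^{2\pi in(b+a\tau^{1/4})}$, and the $\tau$-derivative of this factor produces the drift in $P_a$. As $\mathcal N$ commutes with translations, we get $z^{a,b}=Sz_0^b+P_a(z^{a,b})$. Also $\|z^{a,b}\|_X=\|z\|_X$. By uniqueness of the fixed point,

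$$
z^{a,b}=\Gamma(Sz_0^b,a).
$$

If $u_0\in H^m$, then $b\mapsto z_0^b\in Z_0$ is of class $C^m$. So $\partial_b^m\partial_a^jz^{a,b}$ exists in $X$ for every $j$. Comparing Fourier coefficients, its first component at $a=b=0$ is

$$
\tau^{j/4}\,\partial_x^{m+j}u.
$$

This proves (4), and (6) gives the uniformity for $m=0$.

It also shows that $z\in C((0,\delta];Z_n)$ for all $n$. The equation then gives all time derivatives, so $z$ is smooth for $\tau>0$. If $u_0$ is smooth, then $z$ is bounded in every $Z_n$ and continuous at $0$ in $Z_0$. It is therefore continuous at $0$ in every $Z_n$, and so smooth up to $\tau=0$.

Finally, two smooth solutions with the same initial value lie in a common ball of $X$, on which $P_0$ is a contraction once $\delta$ is decreased. They agree for a short time, hence for all time by continuation. ∎

## 3. From the system to the flow

Let $f_0\in H^{m+2}$ be an immersion of length $L_0$. Its normalised arclength $\sigma$ is a $C^{m+1}$-diffeomorphism of $\mathbb T$, and $c_0=f_0\circ\sigma^{-1}$ has constant speed $L_0$. Let $u_0\in H^m$ be $L_0$ times the curvature of $c_0$. Continue the solution given by the Proposition to a maximal interval $[0,\tau^*)$.

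For small $\tau$, (2) and (4) give $\|u\|_{C^{m+j}}\le C\tau^{-1/8-j/4}$. Hence

$$
\|W\|_{C^m}\le C\tau^{-5/8},\qquad |q|+\|\psi\|_{C^{m+1}}\le C\tau^{-3/4},\qquad\|W_x+u\psi\|_\infty\le C\tau^{-7/8}. \tag{7}
$$

All these bounds are integrable at $0$. In particular, $L=L_0\exp(-\int_0^\tau q\,d\tau')>0$.

**The curve.** We use the hyperboloid model $\mathbb H^2\subset\mathbb R^{1,2}$. A point $c$ and a positive orthonormal basis $(T,N)$ of its tangent plane form the columns of a matrix $F=(c,T,N)\in SO^+(1,2)$. The Lie algebra of this group consists of the matrices

$$
[\xi,\eta,\omega]=\begin{pmatrix}0&\xi&\eta\\ \xi&0&-\omega\\ \eta&\omega&0\end{pmatrix}.
$$

Put

$$
A=[L,\,0,\,u],\qquad B=[L\psi,\,LW,\,W_x+u\psi].
$$

Multiplying out gives $AB-BA=[-LuW,\,-LW_x,\,-L^2W]$. Since $\psi_x=uW-q$, the system (3) is exactly

$$
A_\tau=B_x+AB-BA. \tag{8}
$$

The frame $F_0$ of $c_0$ satisfies the Frenet equations $\partial_xF_0=F_0A(\cdot,0)$. Define $F:\mathbb R\times[0,\tau^*)\to SO^+(1,2)$ in two stages. First solve $F_\tau=FB$ along $x=0$ with $F(0,0)=F_0(0)$; the coefficient is integrable at $\tau=0$ by (7). Then solve $F_x=FA$ for each $\tau$.

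The map $F$ is smooth for $\tau>0$. Since $z$ is continuous in $Z_0$, we have $F(\cdot,\tau)\to F_0$ locally uniformly as $\tau\downarrow0$. By (8),

$$
(F_\tau-FB)_x=(F_\tau-FB)A,
$$

so $F_\tau=FB$ for all $x$ and all $\tau>0$. As $B$ is periodic, $F(x+1,\tau)F(x,\tau)^{-1}$ is independent of $\tau$. It tends to $I$ as $\tau\downarrow0$, so $F$ is periodic in $x$.

The columns of $F$ satisfy

$$
c_x=LT,\qquad T_x=Lc+uN,\qquad c_\tau=L\psi\,T+LW\,N. \tag{9}
$$

Thus $c(\cdot,\tau)$ is a closed curve with speed $L$ and curvature $k=u/L$, and

$$
W=-L^3\big(k_{ss}+\tfrac12k^3-\mu k\big). \tag{10}
$$

**Removing the tangential velocity.** Fix $\tau_1\in(0,\tau^*)$, and let $\Phi$ solve $\Phi_\tau=-\psi(\Phi,\tau)$ with $\Phi(x,\tau_1)=x$. This is a smooth family of diffeomorphisms of $\mathbb T$ for $0<\tau<\tau^*$. Set

$$
t(\tau)=\int_0^\tau L^4\,d\tau',\qquad f(x,t(\tau))=c(\Phi(x,\tau),\tau).
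$$

By (9), $\partial_tf=L^{-3}WN$, evaluated at $(\Phi,\tau)$. By (10), $f$ is a smooth solution of (1) for $t>0$.

**The initial value.** If $m\ge1$, then $u(\tau)$ is bounded in $H^m$ and tends to $u_0$ in $L^2$, hence in $C^{m-1}$. The equation $F_x=FA$ then gives $F(\cdot,\tau)\to F_0$ in $C^m$. For $m=0$ this was shown above. Since $c_x=LT$, it follows that $c(\cdot,\tau)\to c_0$ in $C^{m+1}$.

In the time variable $r=\tau^{1/8}$, the vector field generating $\Phi$ is $-8r^7\psi(\cdot,r^8)$. By (7), it is $O(r)$ in $C^{m+1}$, so it extends continuously by zero to $r\le0$. Therefore $\Phi(\cdot,\tau)$ converges in $C^{m+1}$ to a $C^{m+1}$-diffeomorphism $\Phi_0$. With $\varphi=\sigma^{-1}\circ\Phi_0$, we obtain

$$
f(\cdot,t)\to c_0\circ\Phi_0=f_0\circ\varphi\quad\text{in }C^{m+1}.
$$

If $f_0$ is smooth, then $z$, $F$, $\Phi$ and $t$ are smooth up to $\tau=0$. In that case $\varphi$ is smooth, and $f(\varphi^{-1}(x),t)$ is a smooth solution with initial value $f_0$.

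## 4. Global existence and subconvergence

**Energy.** The energy $E=\|u\|^2/(2L)+\lambda L$ is continuous on $[0,\tau^*)$; call its initial value $E_0$. By (3) and integration by parts,

$$
\frac12\frac d{d\tau}\|u\|^2=\int\big(u_{xx}W+\tfrac12u^2\psi_x\big)-L^2q=-\|W\|^2+\lambda L^2q-\tfrac q2\|u\|^2.
$$

Together with $L_\tau=-qL$, this gives $E_\tau=-\|W\|^2/L$. Hence

$$
\|u\|^2\le2E_0L,\qquad\int_0^{\tau^*}\frac{\|W\|^2}{L}\,d\tau\le E_0. \tag{11}
$$

**Length.** We have $|L_\tau|\le L\|u\|\|W\|\le\sqrt{2E_0}\,L^2\cdot L^{-1/2}\|W\|$. By Cauchy–Schwarz in $\tau$ and (11),

$$
L(\tau)\le L_0+E_0\sqrt{2t(\tau)}. \tag{12}
$$

For a lower bound, fix $\tau$ and let $G(x)=F(0,\tau)^{-1}F(x,\tau)$. Then $G_x=GA$ and $G(0)=I$. In the Euclidean operator norm, $|A|\le L+|u|$, so Gronwall's lemma gives $|G-I|\le e^{L+\|u\|}-1$ on $[0,1]$.

The second column of $G$ has mean zero, because $T=c_x/L$ and $c$ is closed. The second column of $I$ is a unit vector, so $1\le e^{L+\|u\|}-1$. By (11), $L+\sqrt{2E_0L}\ge\log2$, and therefore

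$$
L\ge\ell>0,\qquad\text{with }\ell\text{ depending only on }E_0. \tag{13}
$$

**Global existence.** Suppose that $t(\tau)$ is bounded on $[0,\tau^*)$. Then $\tau^*<\infty$ by (13), and $|z(\tau)|_0\le R$ for some $R$ by (11) and (12). Applying the Proposition at a positive time within $\delta(R)/2$ of $\tau^*$ extends the solution beyond $\tau^*$, a contradiction.

So $t$ maps $[0,\tau^*)$ onto $[0,\infty)$. This proves (i) and the existence assertion in (iii).

**Subconvergence.** Let $\lambda>0$; the argument covers both smooth and rough data. Now $L\le E_0/\lambda$. Hence $\tau^*=\infty$, and by (11) there is an $R$ with $|z(\tau)|_0\le R$ for all $\tau$.

For $\tau>\delta=\delta(R)$, apply the Proposition with initial value $z(\tau-\delta)$. By uniqueness and (4) with $m=0$,

$$
\|u(\tau)\|_{H^j}\le C(j,R)\qquad\text{for all }j\text{ and all }\tau>\delta. \tag{14}
$$

By (3) and (14), the function $\|W\|^2$ has bounded derivative on $(\delta,\infty)$. It is integrable by (11), so it tends to $0$.

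Let $t_i=t(\tau_i)\to\infty$, and let $c_i$ be a constant-speed reparametrisation of $f(\cdot,t_i)$ with the same orientation. It differs from $c(\cdot,\tau_i)$ by a shift in $x$, so its data $(u_i,L_i)$ obey the same bounds.

In half-plane coordinates write $c_i(0)=(p_i,1/\alpha_i)$. The orientation-preserving isometry $y\mapsto\alpha_i(y-(p_i,0))$ moves this point to $(0,1)$ and leaves $(u_i,L_i)$ unchanged. The frames at $(0,1)$ form a compact set. By (13), (14) and Arzelà–Ascoli, along a subsequence the frames of the moved curves at $x=0$ converge, $L_i\to L_\infty>0$, and $u_i\to u_\infty$ in $C^\infty$.

The linear equation $F_x=FA$ now shows that the moved curves converge in $C^\infty$. The limit is a closed curve with speed $L_\infty$, curvature $u_\infty/L_\infty$, and $W=0$. By (10) it is a critical point of $E$. This proves (ii) and completes the proof of the Theorem. ∎

## Appendix. The reparametrisation in (iii) is necessary

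This appendix is not used in the proof of the Theorem.

**Claim.** *There is an immersion $f_0\in C^{5,\alpha}$ such that no smooth solution of (1) on $\mathbb T\times(0,t_0)$ tends to $f_0$ in $C^1$ as $t\downarrow0$.*

*Proof.* Use polar coordinates, in which the metric is $dr^2+\sinh^2r\,d\theta^2$. The circle $r=r_0$ with curvature $\coth r_0=\sqrt{2\mu}$ is stationary for (1). Let $f_0$ be a regular injective parametrisation of it that is $C^{5,\alpha}$ but not smooth. Suppose a solution $f$ as in the Claim exists.

For small $t>0$, the curve $f(\cdot,t)$ is a graph $r=r_0+w(\theta,t)$, with $w$ smooth and $\|w(\cdot,t)\|_{C^1}\to0$ as $t\downarrow0$. Write $'$ for $\partial_\theta$ and put $\gamma=(w'^2+\sinh^2r)^{1/2}$, so that $\partial_s=\gamma^{-1}\partial_\theta$. With respect to the inner normal, the normal velocity is $-\gamma^{-1}\sinh r\;w_t$. The curvature is $-\gamma^{-3}\sinh r\;w''$ plus a smooth function of $(w,w')$. So (1) gives

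$$
w_t=-(\gamma^{-4}w''')'+\rho,
$$

where $\rho$ is a linear combination of $w''w'''$, $w'''$, $w''^3$, $w''^2$, $w''$ and $1$, with coefficients smooth in $(w,w')$. The last coefficient vanishes at $(0,0)$, because the circle is stationary. Thus, for small $t$,

$$
|\rho|\le C\big((1+|w''|)|w'''|+|w''|^3+|w''|+|w'|+|w|\big).
$$

Multiply the equation by $w-w''$, integrate in $\theta$, and use Young's inequality. For some $\varepsilon_0>0$,

$$
\frac d{dt}\int(w^2+w'^2)\le-\varepsilon_0\int w'''^2+C\int\big(w''^4+w''^2+w'^2+w^2\big).
$$

Integration by parts and Cauchy–Schwarz give

$$
\int w''^4\le9\|w'\|_\infty^2\int w'''^2,\qquad\int w''^2\le\|w'\|\,\|w'''\|.
$$

Since $\|w'\|_\infty\to0$, we obtain $\frac d{dt}\|w\|_{H^1}^2\le C\|w\|_{H^1}^2$ for small $t$. Gronwall's lemma yields $w=0$ there. Then (1) gives $\partial_tf=0$, so $f_0=f(\cdot,t)$ is smooth, a contradiction. ∎
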